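\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\Coker}{{\rm Coker}}

\begin{document}

\title[Diagram chasing in one-sided exact categories]{A short diagram chase in one-sided exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazzoni and Crivei proved the Short Five Lemma for right exact categories and the $3\times 3$ Lemma for strongly right exact categories. We deduce both results, under the same hypotheses, from one diagram chase of a few lines. It uses neither direct sums nor the universal property of a pushout, and it needs no embedding theorem. The other two cases of the $3\times 3$ Lemma follow from the same chase.
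\end{abstract}

\maketitle

\section{Introduction}

The axioms of an exact category in the sense of Quillen \cite{Q} and Keller \cite{Keller} fall into two dual halves, one about inflations and one about deflations. Categories which satisfy only one half were studied by Rosenberg \cite{Rosenberg}, Rump \cite{Rump2}, and Bazzoni and Crivei \cite{BC}. They occur as localizations of exact categories \cite{HR1} and in functional analysis \cite{LW}. The two principal homological results of \cite{BC} are the Short Five Lemma for right exact categories \cite[Lemma~5.3]{BC}, and the $3\times 3$ Lemma for those which also satisfy half of Quillen's ``obscure axiom'' \cite[Proposition~5.11]{BC}.

The proofs for exact categories in B\"uhler's survey \cite{Buhler} use both halves of the axioms. To obtain the $3\times 3$ Lemma from one half, Bazzoni and Crivei factor a morphism of conflations through a third conflation, recognize several squares as pushouts, and produce inflations by means of direct sums. A second route is provided by later work of Henrard and van Roosmalen. Assuming that split sequences are conflations, they construct the exact hull inside the derived category \cite{HR1}. They show that the embedding into the hull reflects conflations precisely when the obscure axiom holds, and that this axiom is also equivalent to the nine lemma \cite[Theorem~1.1]{HR2}. Once this theory is available, the $3\times 3$ Lemma can be imported from exact categories.

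We shall give a proof which needs none of these constructions. To show that a morphism with a cokernel is an inflation, the obscure axiom asks only for \emph{some} morphism whose composite with it is an inflation. The target of that morphism is irrelevant, so the auxiliary objects never have to be identified. It is enough to extend morphisms along inflations, enlarging the target at each step, and two such steps suffice.

This way of arguing is dual to diagram chasing up to refinement, which goes back to Mac Lane \cite[VIII.4]{ML} and Bergman \cite{Bergman} for abelian categories. Z.~Janelidze \cite{J} treats $3\times 3$ lemmas in certain regular categories by a related method. The first step of our chase, a pushout followed by the factorization of a difference through a cokernel, is taken from the proof of \cite[Lemma~5.3]{BC}, which in turn credits Richman and Walker \cite[Theorem~6]{RW}. Our contribution is to observe that one further step gives a statement from which both the Short Five Lemma and the $3\times 3$ Lemma can be read off.

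Section 2 contains the definitions and two elementary facts, which are not needed for the $3\times 3$ Lemma of \cite{BC}. In Section 3 we carry out the chase and prove the two results. Section 4 is a complement on the other two cases of the $3\times 3$ Lemma. No result of the papers cited above is used in the proofs. The construction of the derived category in \cite[Section~7]{BC} is independent of the two results and is not revisited here.

\section{Preliminaries}

We keep the terminology of \cite{BC}. In \cite{HR1,HR2} the same categories are called (strongly) inflation-exact.

\begin{definition}
Let $\C$ be an additive category in which certain kernels have been singled out as \emph{inflations}, written $\rightarrowtail$. Then $\C$ is \emph{right exact} if the following hold. \vskip2mm

[R0] The morphism $0\to 0$ is an inflation.

[R1] Inflations are closed under composition.

[R2] Inflations have pushouts along all morphisms, and every such pushout is an inflation. \vskip2mm

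\noindent It is \emph{strongly right exact} if moreover the following holds. \vskip2mm

[R3] A morphism $i$ is an inflation whenever it has a cokernel and $pi$ is an inflation for some $p$. \vskip2mm

\noindent A \emph{conflation} is a sequence $A\stackrel{i}\rightarrowtail B\stackrel{d}\twoheadrightarrow C$ consisting of an inflation $i$ and a cokernel $d$ of $i$.
\end{definition}

\begin{lemma}\label{l:basic}
Let $\C$ be a right exact category. Then:

(i) Isomorphisms are inflations.

(ii) If $mx=yq$, where $m$ is an inflation and $q$ is an epimorphism, then $x=rq$ for some $r$.
\end{lemma}

\begin{proof}
(i) An isomorphism with domain $C$ is a pushout of $0\to 0$ along $0\to C$.

(ii) Let $m$ be a kernel of $n$. From $nyq=nmx=0$ we get $ny=0$, so $y=mr$ for some $r$. Now cancel $m$ in $mx=mrq$.
\end{proof}

\section{The homological lemmas}

The following lemma contains the whole chase. Its second part says that compatible morphisms on $A'$ and $B$ extend to $B'$, once their common target has been enlarged by an inflation.

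\begin{lemma}\label{l:chase}
Let $\C$ be a right exact category, and let
\begin{equation}\label{e:two}
\SelectTips{cm}{}
\vcenter{\xymatrix{
A \ar[d]_f \ar@{>->}[r]^i & B \ar[d]^g \ar@{->>}[r]^d & C \ar[d]^h \\
A' \ar@{>->}[r]^{i'} & B' \ar@{->>}[r]^{d'} & C'
}}
\end{equation}
be a commutative diagram whose rows are conflations. Suppose that $h$ is an inflation, with cokernel $h'$. Then:

(i) Every $x:B'\to X$ with $xi'=0$ and $xg=0$ factors through $h'd'$.

(ii) For all $a:A'\to X$ and $b:B\to X$ with $af=bi$, there are an inflation $m:X\rightarrowtail Y$ and a morphism $u:B'\to Y$ such that $ui'=ma$ and $ug=mb$.
\end{lemma}

\begin{proof}
(i) Write $x=yd'$. Then $yhd=xg=0$, so $yh=0$, and $y$ factors through $h'$.

(ii) By [R2] there are an inflation $j:X\rightarrowtail D$ and a morphism $e:B'\to D$ with $ei'=ja$. Since $(jb-eg)i=jaf-ei'f=0$, we have $jb-eg=cd$ for some $c:C\to D$. By [R2] again, there are an inflation $k:D\rightarrowtail Y$ and a morphism $t:C'\to Y$ with $th=kc$. Put
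\[m=kj,\qquad u=ke+td'.\]
Then $m$ is an inflation by [R1], $ui'=kei'=ma$, and $ug=keg+thd=k(eg+cd)=mb$.
\end{proof}

The two results of Bazzoni and Crivei correspond to the choices $(a,b)=(if^{-1},1_B)$ and $(a,b)=(\Coker(f),0)$.

\begin{theorem}[Short Five Lemma]\label{t:five}
Let $\C$ be a right exact category, and let \eqref{e:two} be a commutative diagram whose rows are conflations. If $f$ and $h$ are isomorphisms, then $g$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{l:basic} (i), Lemma \ref{l:chase} applies, with $h'=0$. If $xg=0$, then $xi'=xgif^{-1}=0$, so $x=0$ by Lemma \ref{l:chase} (i). Thus $g$ is an epimorphism. Lemma \ref{l:chase} (ii) with $a=if^{-1}$ and $b=1_B$ gives an inflation $m=ug$, so $1_B=rg$ for some $r$ by Lemma \ref{l:basic} (ii). An epimorphism with a left inverse is an isomorphism.
\end{proof}

\begin{theorem}[$3\times 3$ Lemma]\label{t:nine}
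Let $\C$ be a strongly right exact category, and let
\begin{equation}\label{e:three}
\SelectTips{cm}{}
\vcenter{\xymatrix{
A \ar@{>->}[d]_{f} \ar[r]^{i} & B \ar@{>->}[d]^{g} \ar[r]^{d} & C \ar@{>->}[d]^{h} \\
A' \ar@{->>}[d]_{f'} \ar[r]^{i'} & B' \ar@{->>}[d]^{g'} \ar[r]^{d'} & C' \ar@{->>}[d]^{h'} \\
A'' \ar[r]^{i''} & B'' \ar[r]^{d''} & C''
}}
\end{equation}
be a commutative diagram whose columns are conflations. If the two upper rows are conflations, then so is the bottom row.
\end{theorem}

\begin{proof}
Lemma \ref{l:chase} (ii) with $a=f'$ and $b=0$ gives an inflation $m$ and a morphism $u$ with $ui'=mf'$ and $ug=0$. Write $u=pg'$. Then $pi''f'=pg'i'=mf'$, so $pi''=m$ is an inflation.

By [R3] it remains to see that $d''=\Coker(i'')$. Since $d''g'=h'd'$ is an epimorphism, so is $d''$. Since $d''i''f'=h'd'i'=0$, we have $d''i''=0$. Finally, let $wi''=0$. Then $wg'i'=wi''f'=0$ and $wg'g=0$, so Lemma \ref{l:chase} (i) gives $wg'=zh'd'=zd''g'$ for some $z$. Hence $w=zd''$.
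\end{proof}

\begin{remark}
(1) Counted from the axioms, the proof of Theorem \ref{t:nine} uses [R2] twice, [R1] once and [R3] once. All that it takes from [R2] is a commutative square whose new side opposite the given inflation is an inflation. The proof in \cite{BC} rests on six auxiliary results, namely Lemmas 2.1, 2.2, 5.1, 5.10 and Propositions 5.2, 5.5 of that paper. These recognize pushouts, compute their cokernels, and construct inflations into direct sums. None of those steps occurs above.

(2) The proof of Theorem \ref{t:five} begins like that of \cite[Lemma~5.3]{BC}, and the saving is smaller here. One no longer has to compute the cokernel of the pushout or split the resulting conflation.

(3) The proof of Theorem \ref{t:nine} never uses that $f$ and $g$ are inflations. The conclusion therefore holds for arbitrary morphisms $f$ and $g$ with cokernels $f'$ and $g'$.
\end{remark}

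\section{The other cases of the $3\times 3$ Lemma}

In an exact category one may also infer the first or the second row from the other two \cite[Corollary~3.6]{Buhler}. These cases are not treated in \cite{BC}; for the nine lemma in the one-sided setting see \cite{HR2}. We claim no novelty for the statements, and include them because they follow from the same lemma.

\begin{proposition}
Let $\C$ be a strongly right exact category, and let \eqref{e:three} be a commutative diagram whose columns and bottom row are conflations. Then:

(i) If the middle row is a conflation, so is the top row.

(ii) If the top row is a conflation and $d'i'=0$, then the middle row is a conflation.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:chase} to the morphism $(i,i',i'')$ from the first column to the second. Transposing the diagram exchanges $i$ with $f$ and $i'$ with $g$, and it replaces $h'd'$ by the equal morphism $d''g'$. So both conclusions of Lemma \ref{l:chase} hold exactly as they are written there.

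(i) The composite $gi=i'f$ is an inflation by [R1], so by [R3] it suffices to show that $d=\Coker(i)$. We have $di=0$, because $hdi=d'i'f=0$ and $h$ is a monomorphism.

Let $cd=0$. By [R2], $kc=th$ for some inflation $k$ and some $t$. Then $td'i'=0$ and $td'g=kcd=0$, so $td'=zh'd'$ for some $z$ by Lemma \ref{l:chase} (i). Hence $t=zh'$, so $kc=zh'h=0$ and $c=0$. Thus $d$ is an epimorphism.

Let $bi=0$. Lemma \ref{l:chase} (ii) with $a=0$ gives an inflation $m$ and a morphism $u$ with $ui'=0$ and $ug=mb$. Write $u=yd'$. Then $mb=yhd$, so $b$ factors through $d$ by Lemma \ref{l:basic} (ii).

(ii) By [R2], $af=bi$ for some inflation $a$ and some $b$. Lemma \ref{l:chase} (ii) gives $ui'=ma$, which is an inflation by [R1]. So by [R3] it suffices to show that $d'=\Coker(i')$.

Let $yd'=0$. Then $yhd=0$, so $yh=0$ and $y=zh'$ for some $z$. Now $zd''g'=yd'=0$ forces $z=0$. Thus $d'$ is an epimorphism.

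Let $xi'=0$. Then $xgi=0$, so $xg=cd$ for some $c$. By [R2], $kc=th$ for some inflation $k$ and some $t$. We have $(kx-td')i'=0$ and $(kx-td')g=kcd-thd=0$, so $kx=(t+zh')d'$ for some $z$ by Lemma \ref{l:chase} (i). Hence $x$ factors through $d'$ by Lemma \ref{l:basic} (ii).
\end{proof}

\end{document}
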